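\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newcommand{\R}{{\mathbb R}}
\newcommand{\conv}{\operatorname{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Gluing Hypersimplices: A Short Construction of\\
       $(d-2)$-Simplicial $2$-Simple Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  Paffenholz and Ziegler used hyperbolic geometry to show that in each
  dimension $d\ge3$ there are infinitely many $(d-2)$-simplicial
  $2$-simple $d$-polytopes. We give a short proof that needs only linear
  inequalities: hypersimplices are glued together one at a time, with a
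  linear stretch before each step.

  The resulting polytopes are rational, so the same proof gives an
  infinite family of rational $2$-simplicial $2$-simple $4$-polytopes. We
  also realize $E_{d-3}(P)$ for every stacked $d$-polytope $P$, and write
  down one family in explicit integer coordinates.
\end{abstract}


\section*{Introduction}

A $d$-polytope is \emph{$k$-simplicial} if its $k$-faces are simplices,
and \emph{$h$-simple} if each of its $(d-h-1)$-faces lies in exactly $h+1$
facets. Polarity exchanges the two notions. Only the simplex has both
properties when $k+h>d$, and examples with $k+h=d$ and $k,h\ge2$ are hard
to come by. The first infinite family, for $d=4$, is due to Eppstein,
Kuperberg and Ziegler \cite{EKZ}. Paffenholz and Ziegler \cite{PZ} then
answered a question of Gr\"unbaum \cite[Problem 9.7.7(iii)]{Gr} and a
question from \cite{EKZ} by constructing, with two different methods,
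\begin{compactenum}
\item infinitely many $(d-2)$-simplicial $2$-simple $d$-polytopes for each
  $d\ge3$ \cite[Thm.~3.8]{PZ}, and
\item infinitely many rational $2$-simplicial $2$-simple $4$-polytopes
  \cite[Cor.~3.6]{PZ}.
\end{compactenum}
Their proof of the first result passes through the $E_t$-construction for
lattices, a realization theorem for polytopes with faces tangent to a
sphere, and a hyperbolic gluing of cross polytopes and simplices. Another
proof was given by Novik and Zheng \cite{NZ}. It combines a merging
operation with a building block that has to be specially constructed in
each dimension.

Here we obtain both results from one elementary argument. We work with the
polar polytopes, and the only building block is a hypersimplex
(Section~\ref{sec:hyp}). We attach one copy after another along a facet,
so that $d$ of the neighboring facets continue flat across the seam. One
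free parameter remains, and making it large ensures convexity. A count of
the facets through a face then verifies the combinatorics
(Section~\ref{sec:pol}). The proof consists of three short lemmas and
quotes nothing beyond the basic facts about faces and polarity. Two further
consequences, which the proof does not need, are in Section~\ref{sec:cor}.

Gluing hypersimplices is not a new idea: Braden glued two of them in
dimension~$4$ (see \cite{EKZ}), and for $d=4$ we recover combinatorial
types from \cite{PZ}. Our contribution is the observation that the gluing
can be repeated indefinitely in every dimension, together with its direct
verification. Section~\ref{subsec:known} compares it with the earlier
constructions.


\section{Hypersimplices}\label{sec:hyp}

Let $d\ge4$. We represent polytopes by cones, so that projective maps
become linear. A \emph{cone} is a pointed, full-dimensional, rational
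polyhedral cone in $\R^{d+1}$. It has a rational $d$-polytope as a cross
section, and we name its faces and their dimensions after those of this
polytope. Thus a \emph{vertex} is an extreme ray, which we specify by a
generator. A \emph{facet form} is a linear form that is nonnegative on the
cone and vanishes on a facet; positive multiples are identified. Recall
that every face is the intersection of the facets containing it, and that
a $k$-face lies in at least $d-k$ facets \cite[Lect.~2]{Zi}.

\begin{definition}
  A cone is \emph{good} if each of its $2$-faces is a triangle and each of
  its edges lies in exactly $d-1$ facets.
\end{definition}

Take a rational cross section of a good cone and form its polar with
respect to a rational interior point. In the resulting rational
$d$-polytope each $(d-2)$-face has $d-1$ vertices and each $(d-3)$-face
lies in three facets. So it is $(d-2)$-simplicial and $2$-simple, and our
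task is to find good cones with arbitrarily many facets.

Let $x_0,\dots,x_d$ be the coordinates of $\R^{d+1}$, and write $e_S$ for
the $0/1$-vector with support~$S$. Put
\[
  t_j:=x_0+\dots+x_d-3x_j,\qquad
  H:=\{x_j\ge0,\ t_j\ge0\ \text{ for } 0\le j\le d\},\qquad
  F_j:=H\cap\{t_j=0\}.
\]
The cross section of $H$ at $x_0+\dots+x_d=3$ is the \emph{hypersimplex}
$\{x\in[0,1]^{d+1}:\sum x_i=3\}$. The following is classical
\cite[pp.~65--66]{Gr}.

\begin{lemma}\label{lem:hyp}
  The cone $H$ is good. Its facet forms are the $2d+2$ forms $x_j,t_j$,
  and its vertices are the $e_S$ with $|S|=3$. The two vertices of an edge
  differ in exactly two coordinates.
\end{lemma}

\begin{proof}
  For a point $p$ of the hypersimplex let $J:=\{i:0<p_i<1\}$. The smallest
  face containing $p$ is obtained by fixing the coordinates outside $J$.
  If $J$ is empty, this is a vertex $e_S$. Otherwise it is a copy of
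  $\{y\in[0,1]^J:\sum y_i=\ell\}$ for an integer $0<\ell<|J|$, and has
  dimension $|J|-1\ge1$.

  Each equation $x_j=0$ or $x_j=1$ defines a facet, since the other
  coordinates may all be set to $3/d$ or to $2/d$, respectively. An edge
  has $|J|=2$, so it has $d-1$ fixed coordinates and lies in $d-1$ facets.
  A $2$-face has $|J|=3$ and $\ell\in\{1,2\}$, so it is a triangle.
\end{proof}

We will glue along the facet $F:=F_0$. For this we use $x=(x_1,\dots,x_d)$
and $t:=t_0$ as coordinates, and write points as $(x,t)$. With
$[d]:=\{1,\dots,d\}$, the vertices of $H$ become
\[
  (e_A,0)\ \text{ for } A\subset[d],\ |A|=2,
  \qquad\text{and}\qquad
  (e_S,3)\ \text{ for } S\subset[d],\ |S|=3.
\]
Those of the first kind span $F$. Apart from $t,x_1,\dots,x_d$, the cone
$H$ has the $d+1$ facet forms
\begin{equation}\label{eq:upper}
  x_0=\tfrac12(x_1+\dots+x_d)-\tfrac12t,\qquad
  t_j=\tfrac32(x_1+\dots+x_d)-3x_j-\tfrac12t\quad(j\in[d]).
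\end{equation}
We call these the \emph{upper forms}.


\section{Polytopes}\label{sec:pol}

\subsection{Realizations via gluing}

\begin{theorem}\label{thm:main}
  In each dimension $d\ge3$, rational $(d-2)$-simplicial $2$-simple
  $d$-polytopes occur in infinitely many combinatorial types. For $d\ge4$
  and every $n\ge0$ there is one with $2d+2+nd$ vertices.
\end{theorem}

The proof is an induction on $n$, which carries along the following
property.

\begin{definition}
  A good cone $K$ \emph{ends in $F_j$} if $t_j$ and all $x_i$ with
  $i\in\{0,\dots,d\}\setminus\{j\}$ are facet forms of $K$, and
  $K\cap\{t_j=0\}=F_j$.
\end{definition}

For example, $H$ ends in every $F_j$. Given a cone that ends in $F=F_0$,
we flip it to the other side of $F$ and stretch it, using the map
\[
  \rho_\lambda(x,t):=(x,-\lambda t)
\]
for a positive integer $\lambda$. The image $L$ is a good cone with
$L\cap\{t=0\}=F$, and $-t,x_1,\dots,x_d$ are among its facet forms. For any
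such cone $L$ we call the remaining facet forms its \emph{lower forms}.

\begin{lemma}[Stretching]\label{lem:stretch}
  Let $K$ be a good cone that ends in $F$. For all large $\lambda$, the
  cone $L=\rho_\lambda(K)$ satisfies:
  \begin{equation}\tag{$*$}
    \text{upper forms are positive on $L\setminus F$, and
          lower forms are positive on $H\setminus F$.}
  \end{equation}
\end{lemma}

\begin{proof}
  All these forms are nonnegative on $F$, so it suffices to check the
  finitely many vertices outside $F$. Such a vertex of $L$ is
  $(x,-\lambda t)$ for a vertex $(x,t)$ of $K$ with $t>0$. By
  \eqref{eq:upper}, each upper form is positive there once $\lambda$ is
  large.

  A lower form is $g\circ\rho_\lambda^{-1}$, where $g$ is a facet form of
  $K$ other than $t,x_1,\dots,x_d$. Its value at the vertex $(e_S,3)$ of
  $H$ is $g(e_S,-3/\lambda)$, which tends to $g(e_S,0)$. So we must show
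  that $g(e_S,0)>0$.

  The three vertices $(e_A,0)$ with $A\subset S$ span a triangle $T$, the
  face of $K$ on which $t$ and the $x_i$ with $i\in[d]\setminus S$ vanish.
  This accounts for $d-2$ facets containing $T$. There are no others,
  because an edge of $T$ lies in more facets than $T$ does, and it lies in
  only $d-1$. Hence $g$ is positive at some vertex of $T$, and therefore
  at the sum $2(e_S,0)$ of the three vertices.
\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
  Let $L$ be a good cone with $L\cap\{t=0\}=F$ that has
  $-t,x_1,\dots,x_d$ among its facet forms and satisfies $(*)$. Then
  $H\cup L$ is a good cone that ends in each of $F_1,\dots,F_d$. Its facet
  forms are $x_1,\dots,x_d$, the upper forms and the lower forms, so it
  has $d$ more facets than~$L$.
\end{lemma}

\begin{proof}
  \emph{Facets.} Let $C$ be the set on which all the listed forms are
  nonnegative. By $(*)$ it contains $H$ and $L$. Conversely, a point of $C$
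  satisfies all facet inequalities of $H$ if $t\ge0$, and all those of $L$
  if $t\le0$. Thus $C=H\cup L$. It is pointed, as $x_0,\dots,x_d\ge0$ on
  $C$. Each listed form vanishes on a facet of $H$ or of $L$, so it is a
  facet form of $C$, and by $(*)$ no form is both upper and lower.
  Compared with $L$, we have lost $-t$ and gained the $d+1$ upper forms.
  Also, $(*)$ gives $C\cap\{t_j=0\}=F_j$ for $j\in[d]$. It remains to show
  that $C$ is good.

  \emph{Two-dimensional faces.} Suppose that a face $G$ of $C$ meets both
  $H\setminus F$ and $L\setminus F$. By $(*)$, no upper or lower form
  vanishes identically on $G$. The face $G\cap H$ of $H$ is not contained
  in $F$, so it has a vertex $(e_S,3)$, at which only $d-3$ of the forms
  $x_1,\dots,x_d$ vanish. Hence $G$ lies in at most $d-3$ facets, and
  $\dim G\ge3$. Consequently each edge and each $2$-face of $C$ is
  contained in $H$ or in $L$, and so is a face of that cone. In particular,
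  the $2$-faces of $C$ are triangles.

  \emph{Edges.} Let $G$ be an edge of $C$. If $G\not\subset F$, then by
  $(*)$ the facet forms of $C$ that vanish on $G$ are the same as those of
  the piece $H$ or $L$ that contains $G$, and there are $d-1$ of them. If
  $G\subset F$, then $G$ is an edge of both pieces, with vertices
  $(e_{\{a,b\}},0)$ and $(e_{\{a,c\}},0)$. So $t$ and exactly $d-3$ of the
  forms $x_1,\dots,x_d$ vanish on $G$. Since $H$ and $L$ are good, exactly
  one upper form and exactly one lower form vanish on $G$ as well. Thus $G$
  lies in $(d-3)+1+1=d-1$ facets of~$C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  For $d=3$ take the prisms over rational convex polygons, which are
  simple. For $d\ge4$ start with $K_0:=H$. If $K_n$ is good and ends in
  $F_0$, then by Lemmas \ref{lem:stretch} and~\ref{lem:glue} the cone
  $H\cup\rho_\lambda(K_n)$ is good and ends in $F_1$ for a large integer
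  $\lambda$. Exchanging the original coordinates $x_0$ and $x_1$ turns it
  into a good cone $K_{n+1}$ that ends in $F_0$. The cone $K_n$ has
  $2d+2+nd$ facets, and the polar of its cross section is the required
  polytope.
\end{proof}

\subsection{Previously known constructions}\label{subsec:known}

For $d=4$ the cone $K_1$ gives Braden's glued hypersimplex. The step from
$K_n$ to $K_{n+1}$ then has the same combinatorial effect as the inductive
step in the vertex truncation of stacked polytopes \cite[Thm.~3.5]{PZ},
which is the closest precursor of our construction. Vertex truncation of
stacked polytopes does not give the required properties for $d>4$.

For these dimensions \cite{PZ}, following \cite{EKZ}, glues by hyperbolic
isometries. Dihedral angles then add up and have to be kept below $\pi$,
and the coordinates obtained are irrational. In our setting the isometric
gluing is the case $\lambda=1$: the map $\rho_1$ is a reflection for the
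Lorentzian form $\sum x_i^2-\frac13(\sum x_i)^2$. Allowing $\lambda$ to
grow removes the need to control any angle. Making a union convex by a
projective map is the standard device behind connected sums of polytopes;
see \cite{RG}.

The merging operation of Novik and Zheng \cite{NZ} also joins two polytopes
so that neighboring facets fuse. It requires a simplex facet in one of them
and a simple vertex in the other, and a hypersimplex such as ours has no
simple vertex. Their building block \cite[Sect.~6.2]{NZ} is a
$d$-dimensional analog of a $4$-polytope found by Paffenholz and Werner
\cite{PW}. Gluing along $F$ makes such a block unnecessary. Their method
also yields families for some other pairs $(k,h)$, which we do not treat.


\section{Some corollaries}\label{sec:cor}

Let $d\ge4$. For a $d$-polytope $P$, the atoms of the lattice $E_{d-3}(P)$
of \cite{PZ} are the vertices and the facets of $P$, its coatoms are the
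$(d-3)$-faces of $P$, and atoms and coatoms are incident when they are
incident in $P$. These incidences determine the lattice. A polytope is
\emph{stacked} if it is built from a simplex by repeatedly erecting
simplices on facets.

\begin{corollary}\label{cor:stacked}
  For every stacked $d$-polytope $P$, the lattice $E_{d-3}(P)$ is the face
  lattice of a rational polytope.
\end{corollary}

\begin{proof}
  By polarity it suffices to find a good cone $K$ with two properties.
  \begin{compactenum}[(a)]
  \item Its facet forms are labeled by the vertices and facets of $P$, and
    its vertices by the $(d-3)$-faces of $P$. A form vanishes at a vertex
    exactly if their labels are incident.
  \item For each facet $\Phi$ of $P$, some rational linear map takes $K$ to
    a cone that ends in $F$, where $t$ has the label $\Phi$ and
    $x_1,\dots,x_d$ are labeled by the vertices of $\Phi$.
  \end{compactenum}
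  For the simplex on $\{0,\dots,d\}$ take $H$. Label $x_j$ by the vertex
  $j$, label $t_j$ by the opposite facet, and label $e_S$ by the face
  spanned by the complement of $S$.

  To stack a new vertex $w$ onto $\Phi$, put $K$ in position (b) and form
  $C=H\cup L$ with $L=\rho_\lambda(K)$ and $\lambda$ large. Label $H$ by
  the faces of the simplex $\conv(\Phi\cup\{w\})$, with $w$ in the role of
  $0$. The two labelings agree on $F$, whose vertices are distinguished by
  the $x_i$ that vanish at them.

  Every vertex of $C$ is a vertex of $H$ or $L$, and the converse holds
  too. Indeed, a vertex outside $F$ keeps all its facet forms, while at
  $(e_{\{a,b\}},0)$ the $d$ independent forms $t_a$, $t_b$ and $x_i$,
  $i\in[d]\setminus\{a,b\}$, vanish. By $(*)$ there are no incidences
  besides those within $H$ and within $L$, which proves (a). For the new
  facets, (b) is part of Lemma~\ref{lem:glue}. An old facet other than
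  $\Phi$ labels a lower form, which by $(*)$ defines the same facet in $C$
  as in $L$, so (b) persists.
\end{proof}

For $d=4$ the cones in this proof thus have the combinatorial types
$D_1(P^4_n)$ of \cite[Cor.~3.6]{PZ}. Tangency to a sphere cannot give
Corollary~\ref{cor:stacked}: Chen and Padrol \cite[Thm.~1]{CP} showed that
some stacked $d$-polytopes have no realization with all $(d-3)$-faces
tangent to a sphere.

If all the hypersimplices share a ridge, the stretching can be replaced by
a formula. Placing points on a convex plane curve for such a purpose is
modeled on Paffenholz's treatment of products of polygons \cite{Pa}.

\begin{corollary}
  Let $r_j:=(3^j,5^j)$ and $n\ge1$. In $\R^{d-1}\times\R^2$ the vectors
  \[
    (e_a,0),\qquad
    (e_a+e_b,\ r_j)\ \ (0\le j\le n),\qquad
    (e_a+e_b+e_c,\ r_j+r_{j+1})\ \ (0\le j<n),
  \]
  for distinct $a,b,c\in[d-1]$, span a good cone $W_n$ with $(n+1)d+2$
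  facets.
\end{corollary}

\begin{proof}
  Write points as $(z,y)$, and put
  \[
    s:=z_1+\dots+z_{d-1},\qquad
    u_k:=\tfrac12(3^{2-k}y_1-5^{1-k}y_2),\qquad
    w_k:=s-u_k .
  \]
  Then $u_k(r_{k+m})=\frac12(3^{m+2}-5^{m+1})$ equals $2$ for $m=0$, equals
  $1$ for $m=\pm1$, and is less than $1$ otherwise. Let $H_j$ be spanned by
  the listed vectors that involve no $r_l$ other than $r_j,r_{j+1}$. In the
  coordinates $z_1,\dots,z_{d-1},w_j,w_{j+1}$ these are the $0/1$-vectors
  with three ones, so $H_j$ is a copy of $H$. Its facet forms are the
  coordinates, the forms $\tau_{j,a}:=3(s-z_a)-u_j-u_{j+1}$, and the two
  forms in $y$ that bound the sector between $r_j$ and $r_{j+1}$.

  We have $W_1=H_0$. For $j\ge1$ we apply Lemma~\ref{lem:glue} to $H=H_j$
  and $L=W_j$, with $x_0=w_{j+1}$ and with $F$ spanned by the $(e_a,0)$ and
  $(e_a+e_b,r_j)$. The upper forms are $w_{j+1}$, the $\tau_{j,a}$, and the
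  sector form vanishing at $r_{j+1}$. By induction, the lower forms are the
  $w_k$ and $\tau_{k,a}$ with $0\le k<j$, and the sector form vanishing at
  $r_0$.

  It remains to check $(*)$ on the generators $(e_A,y)$ outside $F$, where
  $y$ is a sum of $|A|-1$ vectors $r_l$. For the sector forms it holds
  because the slopes of the $r_l$ increase. By the values of $u_k$ above,
  $w_k>0$ if $r_k$ is not a summand, and $\tau_{k,a}>0$ if some summand
  differs from $r_k$ and $r_{k+1}$. Now a generator of $W_j$ outside $F$
  involves some $r_l$ with $l<j$, but not $r_{j+1}$. A generator of $H_j$
  outside $F$ involves $r_{j+1}$, but no $r_l$ with $l<j$. This proves
  $(*)$.
\end{proof}


\section{Open Problems}

\begin{compactenum}[1.]
\item For which simplicial $d$-polytopes $P$, beyond the stacked ones, does
  $E_{d-3}(P)$ have a rational realization? (Compare the first two problems
  in \cite{PZ}.)
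\item Can a similar gluing, along a facet that is not a simplex, give
  infinitely many $(d-3)$-simplicial $3$-simple $d$-polytopes for all large
  $d$? The existence of such families is part of \cite[Question~1.1]{NZ}.
\end{compactenum}


\end{document}
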